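\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{As}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\te}[1]{\mathrm{e}^{#1}}
\newcommand{\I}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title{On the tails of future drawdowns of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $X$ be a L\'evy process with positive mean. Baurdoux, Palmowski and Pistorius studied the
tails of its {\em future drawdown extremes}
\[
\overline D^*_{t,s}=\sup_{0\leq u\leq t}\inf_{u\leq w<t+s}(X_w-X_u),\qquad
\underline D^*_{t,s}=\inf_{0\leq u\leq t}\inf_{u\leq w<t+s}(X_w-X_u),
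\]
with one argument for the Cram\'er case and another for the convolution-equivalent case.
For $s=\infty$ we obtain the exact asymptotics in both cases from a single comparison with the
ruin probability, proved by the strong Markov property and dominated convergence.
The Cram\'er asymptotics for a growing finite horizon $s$ then follow from a maximal inequality.
In the convolution-equivalent case our constants correct the ones originally stated.
\end{abstract}

\maketitle

\section{Introduction}
The fall of a price from its running maximum, known as the drawdown, is a common measure of
investment risk, and L\'evy models make it possible to study it in the presence of jumps
(see e.g.\ \cite{LLZ}). The same reflected process describes the workload of a L\'evy-driven
queue (see \cite{DM}). An investor who has yet to buy is concerned instead with the largest fall
that lies ahead, and with the way in which it depends on the date of purchase.

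For a L\'evy process $X=(X_t)_{t\geq0}$ and $t,s>0$, the best and the worst outcome over purchase
dates in $[0,t]$ are described by the {\em future drawdown extremes}
\[
\overline D^*_{t,s}=\sup_{0\leq u\leq t}\inf_{u\leq w<t+s}(X_w-X_u),\qquad
\underline D^*_{t,s}=\inf_{0\leq u\leq t}\inf_{u\leq w<t+s}(X_w-X_u),
\]
whose limits as $s\to\infty$ are written $\overline D^*_t$ and $\underline D^*_t$.
Their tail asymptotics are the subject of the two theorems of Baurdoux, Palmowski and
Pistorius \cite[Theorems 3.3 and 4.3]{BPP}. The proof of the first, for the Cram\'er case, uses an
analytic continuation of the Wiener--Hopf factorisation, an exponential change of measure and the
H\"oglund-type estimate of \cite{PP}, which rests on two-dimensional renewal theory. The proof of
the second, for the convolution-equivalent case, replaces $t$ by an exponential time, applies a
first-passage estimate from \cite{PV}, and returns to fixed $t$ through a continuity theorem
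for Laplace transforms.

In this paper we give one short argument for both cases, in which none of these tools appears.
We sample the future drawdown each time $X$ has risen by $\ep$, and look at the first sample to
exceed $x$. The probability that a given sample is this first one is at most the ruin probability
at level $x$, so dominated convergence applies with no moment estimate. The only asymptotic results
that we quote are the classical ones for the infinite-horizon ruin probability \cite{BD94,KKM}.
They correspond to $t=0$ and are also assumed known in \cite{BPP}.
The Cram\'er theorem is recovered in full, for a wider range of horizons $s$.
The constants stated in \cite[Theorem 4.3]{BPP} cannot be right in general
(see Remark~\ref{rem:const}), so we prove that theorem under its original hypotheses with
corrected constants.

The idea of decomposing at a ladder time and dividing by the ruin probability goes back to
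Iglehart \cite{Ig}. The work closest to ours in method is that of Doney and Griffin \cite{DG}, who
used this idea, under hypothesis \eqref{eq:L} below, to treat excursion heights in the two cases at
once. The representation \eqref{eq:inf} is known \cite{DKM,BPP}, and we reprove it.
Our computation of the constant is an elementary form of the Kella--Whitt identity \cite{KW}, and
the finite horizon is handled as in the time-dependent Lundberg inequality (see
\cite[Chapter V]{AA}). For related Cram\'er asymptotics of random walks reflected at a general
barrier, obtained by change of measure, see \cite{Han}.

{\bf Contents.} Section~\ref{sec:main} contains the comparison with the ruin probability.
It is applied to the light-tailed case in Section~\ref{sec:light} and to the heavy-tailed case
in Section~\ref{sec:heavy}.

\section{Main comparison}\label{sec:main}
Throughout, $X$ is a L\'evy process with $\e[X_1]\in(0,\infty)$, so that $X_t\to\infty$ a.s.
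Its usual filtration is $(\mathcal F_t)_{t\geq0}$, and
$\psi(\theta)=\log\e[\te{\theta X_1}]\in(-\infty,\infty]$.
With $\overline X_t=\sup_{u\leq t}X_u$ and $\underline X_t=\inf_{u\leq t}X_u$, the drawdown, the
drawup and the future drawdown at time $t$ are
\[
D_t=\overline X_t-X_t,\qquad U_t=X_t-\underline X_t,\qquad F_t=\sup_{w\geq t}(X_t-X_w).
\]
Let $G(x)=\p(F_0>x)$ be the ruin probability. By the strong Markov property, for every finite
stopping time $\sigma$ the variable $F_\sigma$ is independent of $\mathcal F_\sigma$ and has tail $G$.
We write $f\simeq g$ when $f/g\to1$, the limit being $x\to\infty$ unless stated otherwise.

\begin{prop}\label{prop:main}
Let $\alpha>0$ be such that $\lambda:=-\psi(-\alpha)\geq0$. Suppose that $G$ is strictly positive and
\begin{equation}\label{eq:L}
\lim_{x\to\infty}\frac{G(x+z)}{G(x)}=\te{-\alpha z},\qquad z\geq0.
\end{equation}
Then for every $t>0$ the number
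\begin{equation}\label{eq:c}
c_t=\e[\te{\alpha D_t}]+\lambda\int_0^t\e[\te{\alpha D_r}]\,\ud r
\end{equation}
is finite, and
\[
\p(-\underline D^*_t>x)\simeq c_t\,G(x),\qquad
\p(-\overline D^*_t>x)\simeq\e[\te{-\alpha U_t}]\,G(x).
\]
\end{prop}

\begin{proof}
We begin with $\overline D^*_t$. Put $m_s=\inf_{t\leq w<t+s}X_w$. For $u\leq t$,
\[
(X_u-m_s)^+\leq\sup_{u\leq w<t+s}(X_u-X_w)\leq X_u-\min\{\underline X_t,m_s\},
\]
and the two bounds have the same infimum over $u\in[0,t]$. Hence
\begin{equation}\label{eq:inf}
-\overline D^*_{t,s}=(\underline X_t-m_s)^+,\qquad -\overline D^*_t=(F_t-U_t)^+.
\end{equation}
Thus $\p(-\overline D^*_t>x)=\e[G(x+U_t)]$ for $x\geq0$, and the second assertion follows from
\eqref{eq:L} by bounded convergence. We turn to $-\underline D^*_t=\sup_{u\leq t}F_u$.

\smallskip
{\em Sampling.} Fix $\ep>0$, let $\sigma_0=0$ and, for $k\geq1$,
\[
\sigma_k=\inf\{u>\sigma_{k-1}:X_u>X_{\sigma_{k-1}}+\ep\},\qquad
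\Delta_k=X_{\sigma_k}-X_{\sigma_{k-1}}\geq\ep.
\]
The gaps $\sigma_k-\sigma_{k-1}$ are i.i.d., finite and strictly positive, so
\begin{equation}\label{eq:sum}
\sum_{k\geq0}\p(\sigma_k\leq t)\leq\te{t}\sum_{k\geq0}\e[\te{-\sigma_1}]^k<\infty.
\end{equation}
For $\sigma_k\leq u<\sigma_{k+1}$ we have
\begin{equation}\label{eq:max}
X_{\sigma_k}\leq\overline X_u\leq X_{\sigma_k}+\ep,
\end{equation}
and therefore $F_u\leq F_{\sigma_k}+\ep$. So $S=\max\{F_{\sigma_k}:\sigma_k\leq t\}$ satisfies
\begin{equation}\label{eq:sand}
S\leq-\underline D^*_t\leq S+\ep.
\end{equation}

{\em The first exceedance.} Let $k\geq1$. Splitting the supremum that defines $F_{\sigma_j}$ at time
$\sigma_k$, and using that $X_{\sigma_j}$ increases with $j$, we get
\[
\max_{j<k}F_{\sigma_j}=\max\{B_k,\,F_{\sigma_k}-\Delta_k\},\qquad
B_k:=\max_{j<k}\sup_{\sigma_j\leq w\leq\sigma_k}(X_{\sigma_j}-X_w)<\infty.
\]
Hence $k$ is the first index with $F_{\sigma_k}>x$ if and only if $B_k\leq x$ and
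$x<F_{\sigma_k}\leq x+\Delta_k$. Since $\sigma_k$, $B_k$ and $\Delta_k$ are
$\mathcal F_{\sigma_k}$-measurable, summing over the first index gives
\[
\frac{\p(S>x)}{G(x)}=1+\sum_{k\geq1}
\e\left[\left(1-\frac{G(x+\Delta_k)}{G(x)}\right)\I_{\{\sigma_k\leq t,\,B_k\leq x\}}\right].
\]
The $k$th integrand lies between $0$ and $\I_{\{\sigma_k\leq t\}}$. Put $p_0=1$ and
$p_k=1-\te{-\alpha\Delta_k}$ for $k\geq1$. By \eqref{eq:L}, \eqref{eq:sum} and dominated convergence,
\begin{equation}\label{eq:a}
\lim_{x\to\infty}\frac{\p(S>x)}{G(x)}=a_\ep:=\sum_{k\geq0}\e[p_k\I_{\{\sigma_k\leq t\}}]<\infty.
\end{equation}

{\em The constant.} The sum $\sum_{j=0}^kp_j\te{\alpha X_{\sigma_j}}$ telescopes to
$\te{\alpha X_{\sigma_k}}$. By \eqref{eq:max}, it follows that
\[
V_r:=\sum_{k\geq0}p_k\te{\alpha(X_{\sigma_k}-X_r)}\I_{\{\sigma_k\leq r\}}
\quad\text{satisfies}\quad \te{\alpha(D_r-\ep)}\leq V_r\leq\te{\alpha D_r}.
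\]
The strong Markov property gives
$\e[V_r]=\sum_{k\geq0}\e[p_k\te{-\lambda(r-\sigma_k)}\I_{\{\sigma_k\leq r\}}]$.
As $\te{-\lambda(t-\sigma)}+\lambda\int_\sigma^t\te{-\lambda(r-\sigma)}\ud r=1$ for $\sigma\leq t$,
Tonelli's theorem yields
\[
\e[V_t]+\lambda\int_0^t\e[V_r]\,\ud r=a_\ep.
\]
Therefore $\te{-\alpha\ep}c_t\leq a_\ep\leq c_t$, and in particular $c_t$ is finite.
Combining this with \eqref{eq:sand}, \eqref{eq:a} and $G(x-\ep)\simeq\te{\alpha\ep}G(x)$, we obtain
\[
\te{-\alpha\ep}c_t\leq\liminf_{x\to\infty}\frac{\p(-\underline D^*_t>x)}{G(x)}
\leq\limsup_{x\to\infty}\frac{\p(-\underline D^*_t>x)}{G(x)}\leq\te{\alpha\ep}c_t.
\]
Letting $\ep\downarrow0$ completes the proof.
\end{proof}

\section{Tail asymptotics --- the light-tailed case}\label{sec:light}
The hypotheses of this section are those of \cite[Theorem 3.3]{BPP}.

\begin{As}\label{A1}
For some $\gamma>0$ we have $\e[\te{-\gamma X_1}]=1$ and $\e[|X_1|\te{-\gamma X_1}]<\infty$.
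\end{As}
\begin{As}\label{A2}
The paths of $X$ are not monotone. Moreover, $0$ is regular for $(0,\infty)$ or the L\'evy measure
is non-lattice.
\end{As}

Under these assumptions Cram\'er's estimate, due for L\'evy processes to Bertoin and Doney
\cite{BD94}, states that
\begin{equation}\label{eq:cramer}
C_\gamma:=\lim_{x\to\infty}\te{\gamma x}G(x)\quad\text{exists and lies in }(0,\infty).
\end{equation}
Below, $\psi'(-\gamma)<0$ denotes the right derivative of the convex function $\psi$ at $-\gamma$.

\begin{theorem}\label{thm:light}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $t>0$.

{\bf (i)} We have $\e[\te{\gamma D_t}]<\infty$ and, as $x\to\infty$,
\[
\p(-\underline D^*_t>x)\simeq C_\gamma\e[\te{\gamma D_t}]\,\te{-\gamma x},\qquad
\p(-\overline D^*_t>x)\simeq C_\gamma\e[\te{-\gamma U_t}]\,\te{-\gamma x}.
\]

{\bf (ii)} If $x,s\to\infty$ in such a way that $\limsup x/s<-\psi'(-\gamma)$, then
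\[
\p(-\underline D^*_{t,s}>x)\simeq C_\gamma\e[\te{\gamma D_t}]\,\te{-\gamma x},\qquad
\p(-\overline D^*_{t,s}>x)\simeq C_\gamma\e[\te{-\gamma U_t}]\,\te{-\gamma x}.
\]
\end{theorem}

\begin{rem}\rm
Part (ii) contains the regime of \cite{BPP}, where $x=vs+{\rm o}(s^{1/2})$ with
$0<v<-\psi'(-\gamma)$. The further requirement made there, that $-v$ be a value of $\psi'$, is
not needed.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:light}]
{\bf (i)} By \eqref{eq:cramer}, Proposition~\ref{prop:main} applies with $\alpha=\gamma$ and
$\lambda=0$.

{\bf (ii)} Choose $v$ with $\limsup x/s<v<-\psi'(-\gamma)$. Since $\psi(-\gamma)=0$, there is
a $\beta\in(0,\gamma)$ with
\[
\delta:=-\psi(-\beta)-v(\gamma-\beta)>0.
\]
Let $D^*$ stand for either $\underline D^*$ or $\overline D^*$; in both cases
$-D^*_{t,s}\leq-D^*_t$. If $-D^*_{t,s}\leq x<-D^*_t$, then $\overline X_t-X_w>x$ for some
$w\geq t+s$. This is clear for $\underline D^*$, and follows from \eqref{eq:inf} for $\overline D^*$.
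As $\psi(-\beta)<0$, the process $(\te{\beta(\overline X_t-X_w)})_{w\geq t+s}$ is a positive
supermartingale, with initial mean $\e[\te{\beta D_t}]\te{s\psi(-\beta)}$.
For $x\leq vs$ the maximal inequality therefore gives
\[
0\leq\p(-D^*_t>x)-\p(-D^*_{t,s}>x)\leq\e[\te{\beta D_t}]\,\te{s\psi(-\beta)-\beta x}
\leq\e[\te{\gamma D_t}]\,\te{-\delta s}\,\te{-\gamma x}.
\]
The right-hand side is ${\rm o}(\te{-\gamma x})$, so (ii) follows from (i).
\end{proof}

\section{Tail asymptotics --- the heavy-tailed case}\label{sec:heavy}
We recall the class of convolution-equivalent measures.

\begin{defi}
Let $\alpha>0$. A probability measure $\nu$ on $[0,\infty)$ with strictly positive tail
$\overline\nu(x)=\nu((x,\infty))$ belongs to $\mathcal S^{(\alpha)}$ if
$\overline{\nu*\nu}(x)/\overline\nu(x)$ has a finite limit and
$\overline\nu(x+z)/\overline\nu(x)\to\te{-\alpha z}$ for every $z$, as $x\to\infty$. If $\nu$ is
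lattice, its span is taken to be $1$ and $x,z$ are restricted to the integers. A L\'evy measure
belongs to $\mathcal S^{(\alpha)}$ if its normalised restriction to $(1,\infty)$ does.
\end{defi}

Let $\widehat H$ be the ascending ladder height process of $-X$, which is a killed subordinator.
Denote its L\'evy measure by $\Pi$, put $\overline\Pi(x)=\Pi((x,\infty))$, and let
$\widehat\kappa(0,\theta)=-\log\e[\te{-\theta\widehat H_1}\I_{\{\widehat H_1<\infty\}}]$.
In this section we assume that, for some $\alpha>0$,
\begin{equation}\label{eq:con}
\Pi\in\mathcal S^{(\alpha)}\qquad\text{and}\qquad\psi(-\alpha)<0.
\end{equation}
Kl\"uppelberg, Kyprianou and Maller \cite[Theorem 4.1 and Proposition 5.1]{KKM} showed that
then $\widehat\kappa(0,-\alpha)>0$ and
\begin{equation}\label{eq:kkm}
G(x)\simeq K\,\overline\Pi(x),\qquad K=\frac{\widehat\kappa(0,0)}{\widehat\kappa(0,-\alpha)^2}\in(0,\infty).
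\end{equation}
In their notation $\widehat\kappa(0,0)=q$ and
$\widehat\kappa(0,-\alpha)=q-\log\delta_\alpha(\mathcal H)$. They write out the non-lattice case.
In the lattice case $F_0$ is a geometric sum of integer ladder heights, and \eqref{eq:kkm} is the
classical estimate for such sums (see \cite{CNW,BD96}).

\begin{theorem}\label{thm:heavy}
Let \eqref{eq:con} hold, and let $t>0$. Then, as $x\to\infty$,
\begin{align*}
\p(-\underline D^*_t>x)&\simeq
K\left(\e[\te{\alpha D_t}]-\psi(-\alpha)\int_0^t\e[\te{\alpha D_r}]\,\ud r\right)\overline\Pi(x),\\
\p(-\overline D^*_t>x)&\simeq K\,\e[\te{-\alpha U_t}]\,\overline\Pi(x),
\end{align*}
and both constants lie in $(0,\infty)$.
\end{theorem}

\begin{rem}\label{rem:const}\rm
\begin{itemize}
\item[{\bf (i)}] The third condition imposed in \cite[Theorem 4.3]{BPP}, namely
$\widehat\kappa(0,0)+\widehat\kappa(0,-\alpha)>0$, follows from \eqref{eq:con}.
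By time reversal, $D_r$ and $U_t$ may be replaced above by $-\underline X_r$ and $\overline X_t$.

\item[{\bf (ii)}] The constant given in \cite{BPP} for $\overline D^*_t$ is
$\e[\te{\alpha\overline X_t}]$, which tends to infinity with $t$. This is impossible, because
$\p(-\overline D^*_t>x)$ is non-increasing in $t$.

\item[{\bf (iii)}] The constant given there for $\underline D^*_t$ is
\[
\e[\te{-\alpha\underline X_t}]+\int_{[0,t]}\e[\te{-\alpha\overline X_{t-z}}]^{-1}\mu(\ud z),
\]
where, with $\widehat L^{-1}$ the ladder time process of $-X$,
\[
\mu(\ud z)=\int_0^\infty\p(\widehat L^{-1}_m\in\ud z)\,
\te{-m\widehat\kappa(0,-\alpha)}\,[1-m\widehat\kappa(0,-\alpha)]\,\ud m.
\]
The normalisation of the local time $\widehat L$ is arbitrary. Dividing $\widehat L$ by $b>0$
multiplies $\Pi$ and $\widehat\kappa$ by $b$, so a correct constant must be divided by $b$, as $K$ is.
The measure $\mu$ is divided by $b$, but the term $\e[\te{-\alpha\underline X_t}]$ does not change.
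Hence this formula cannot hold in general either.
\end{itemize}
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
If $\Pi$ is non-lattice, then \eqref{eq:con} and \eqref{eq:kkm} imply \eqref{eq:L}, and the theorem
is Proposition~\ref{prop:main} with $\lambda=-\psi(-\alpha)$.

Suppose that $\Pi$ is carried by the integers. We check that $X$ is then integer-valued.
Vigon's identity \cite{Vigon} reads $\Pi(\ud z)=\int\mathcal V(y+\ud z)R(\ud y)$ for $z>0$, where
$\mathcal V$ is the L\'evy measure of $-X$ and $R$ is the renewal measure of the ascending ladder
height process of $X$. So $a-y\in\mathbb Z$ whenever $a>y$, $a\in\operatorname{supp}\mathcal V$ and
$y\in\operatorname{supp}R$. As $\operatorname{supp}\mathcal V$ is unbounded above and
$0\in\operatorname{supp}R$, this forces $\operatorname{supp}R\subset\mathbb Z$. Thus $\overline X$ is
integer-valued, and so is $X_r$, which equals $\overline X_n-\sup_{r\leq w\leq n}(X_w-X_r)$ for all
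large $n$.

It therefore suffices to let $x$ run through the integers. In the proof of
Proposition~\ref{prop:main} take $\ep<1$. Then $U_t$ and the $\Delta_k$ are integers, and
\eqref{eq:sand} becomes $S=-\underline D^*_t$. That proof now uses \eqref{eq:L} only for integer $x$
and $z$, for which it holds by \eqref{eq:con} and \eqref{eq:kkm}.
\end{proof}

\end{document}
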